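\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Xb}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Uni}{Uni}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of strong switchover for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We compare two ways of starting an SIR epidemic on a graph: from random nodes
of a central region, and from random nodes of the whole graph. Keliger,
Lov\'asz, M\'ori and \'Odor proved, under expansion and degree conditions, that
the first way infects macroscopically more nodes at a small infection rate, and
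the second does so at a large one. We give a short, self-contained proof of
their theorem under the same hypotheses. The main simplification is that the
giant component is not needed. It suffices to bound the number of components of
the percolated central region, and this is done with the binomial theorem and
Jensen's inequality.
\end{abstract}

\section{Introduction}

We consider how the size of an epidemic on a network depends on the location of
its first cases, the \emph{seeds}. Suppose that the network has a well connected
central region and a sparse periphery. If the disease is barely contagious,
central seeds do more harm, as they have more contacts. If it is very
contagious, the center is overrun in any case, and seeds scattered over the
whole network do more harm, as some of them land in places that the disease
would not otherwise reach. This reversal is called \emph{switchover}.

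The effect was discovered by \'Odor, Czifra, Komj\'athy, Lov\'asz and Karsai
\cite{OCKLK,OCKLK2}. Keliger, Lov\'asz, M\'ori and \'Odor \cite{KLMO} then found
deterministic conditions under which both differences are linear in the number
of nodes. This ``strong switchover'' theorem is the main result of their paper,
and our aim is to prove it more simply. We know of no earlier proof other than
theirs. All statements, numbers and proofs quoted from \cite{KLMO} are those of
the arXiv version.

The epidemic follows the SIR(1) model. An infected node is contagious for a
single step, during which it passes the disease to each susceptible neighbor
independently with probability $\beta$; afterwards it is immune. No edge is
tried twice, so all the coins can be tossed beforehand. Thus we may retain each
edge independently with probability $\beta$, and declare a node infected if a
path of retained edges joins it to a seed. Like \cite{KLMO}, we use this
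percolation description throughout.

Section~\ref{sec:results} states three lemmas and the theorem, and
Section~\ref{sec:proofs} proves them from first principles.

\medskip

{\bf Relationship with earlier proofs.} The harder half of the theorem concerns
large $\beta$. In \cite{KLMO}, a giant component is first found in the center,
by a combinatorial claim on grouping components and the Chernoff--Hoeffding
bound. The components of the percolated graph are then sorted into four classes,
and the two seedings are compared on each class separately. We avoid both
stages by proving more: uniform seeding wins even if \emph{every} central node
is a seed. In this comparison, each component that meets the center costs
uniform seeding at most a constant in expectation, whatever its size. Hence only
the number $\kappa$ of components of the percolated center matters, and
$\E(2^\kappa)$ is an explicit sum over cuts. For small $\beta$, we replace the
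separate upper and lower estimates of \cite[Lemma 3.2]{KLMO} by one observation:
the first-order approximation is exact on components with at most one edge.

Several ingredients come from \cite{KLMO}: the first-order approximation itself,
the comparison of its leading terms through Claim~\ref{c:degree} below, the gain
from isolated peripheral nodes, and the use of expansion in a sum over cuts.
The expression of $\E(2^\kappa)$ as such a sum is the Fortuin--Kasteleyn
representation of the Ising partition function \cite{FK}; the same link between
components and failed cuts is used in network reliability \cite[Section 3]{HS}.
The idea that random seeds find the large components without any targeting, and
collect small ones besides, also appears in the work of Akbarpour, Malladi and
Saberi on random networks \cite{AMS}.

\section{Results}\label{sec:results}

\subsection{Notation and setup}

Our notation mostly follows \cite{KLMO}. Fix a simple graph $G=(V,E)$ with
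$|V|=n$, a \emph{central region} $C\subset V$ with $|C|=r=cn$, and a number of
seeds $k=sn$, where $1\le k<r<n$. For disjoint $X,Y\subseteq V$, let $e(X,Y)$
count the edges joining $X$ to $Y$. Degrees are always taken in $G$, and we set
\[
d=\frac1r\sum_{v\in C}\deg(v),\qquad
b=\frac1{n-r}\sum_{v\notin C}\deg(v),\qquad
\overline{\deg^2}(V)=\frac1n\sum_{v\in V}\deg(v)^2 .
\]

For $0<\beta<1$, let $G^\beta$ be the random spanning subgraph in which the
edges of $G$ are retained independently with probability $\beta$. The set
$G^\beta(S)$ infected by $S\subseteq V$ consists of the nodes whose component in
$G^\beta$ meets $S$. Square brackets denote induced subgraphs, and
$\kappa_\beta$ is the number of components of $G^\beta[C]$.

We write $\Uni(L,t)$ for the uniform distribution on the $t$-element subsets of
$L$. The two seed sets to be compared are $\Sb_C\sim\Uni(C,k)$ and
$\Sb_V\sim\Uni(V,k)$, both independent of $G^\beta$. The advantage of uniform
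seeding is
\[
\Delta(\beta)=\E\big(|G^\beta(\Sb_V)|\big)-\E\big(|G^\beta(\Sb_C)|\big).
\]
For a sequence of graphs, all these quantities carry an index $m$.

\begin{definition}
A sequence $(G_m,C_m)$ with seed sizes $k_m$ has \emph{strong switchover} if,
for some $\delta>0$ and all large $m$, one can find $\beta_1,\beta_2\in(0,1)$
with
\[
\Delta_m(\beta_1)\ge\delta n_m
\qquad\text{and}\qquad
\Delta_m(\beta_2)\le-\delta n_m .
\]
\end{definition}

\subsection{Strong switchover}

For small $\beta$, the comparison is decided by the average degrees.

\begin{lemma}\label{l:small}
If $s\le c(1-c)/2$, then
\[
-\Delta(\beta)\ge s(1-c)\Big(\frac d2-b\Big)\beta n
 -2\,\overline{\deg^2}(V)\,\beta^2n .
\]
\end{lemma}

For large $\beta$, we use the following bound, which holds for every graph and
every central region.

\begin{lemma}\label{l:large}
We have
\[
\Delta(\beta)\ge\E\big(|G^\beta(\Sb_V)|\big)-\E\big(|G^\beta(C)|\big)
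\ge s(1-c)(1-\beta)^b\,n-\frac{\E(\kappa_\beta)}{s}.
\]
\end{lemma}

The last term is small when the center is an expander.

\begin{definition}
Let $a>0$ and $0<q<1/2$. The graph $G[C]$ has \emph{edge-expansion} $(a,q)$ if
$e(X,C\setminus X)\ge a|X|$ whenever $X\subseteq C$ and $qr<|X|\le r/2$.
\end{definition}

\begin{lemma}\label{l:count}
Put $z=(1-\beta)^a$. If $G[C]$ has edge-expansion $(a,q)$ with $q\le z^2$, then
\[
\E(\kappa_\beta)\le 1+3zr .
\]
\end{lemma}

If $a>b$, then $(1-\beta)^a$ is negligible compared with $(1-\beta)^b$ as
$\beta\to1$, so the gain in Lemma~\ref{l:large} outweighs the loss. Together
with Lemma~\ref{l:small}, this leads to the theorem.

\begin{theorem}[{\cite[Theorem 2.14]{KLMO}}]\label{t:main}
Consider graphs $G_m$ with central regions $C_m$ and seed sizes $k_m=s_mn_m$,
where $n_m\to\infty$. Suppose that there are constants $b_{\max}$, $M$ and
$\eps>0$ for which
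\begin{itemize}
\item $b_m\le b_{\max}$ and $\overline{\deg^2}(V(G_m))\le M$;
\item $c_m\le1-\eps$ and $\eps\le s_m\le c_m(1-c_m)/2$;
\item for each $q\in(0,1/3)$, all but finitely many of the graphs $G_m[C_m]$
have edge-expansion $(b_{\max}+\eps,q)$.
\end{itemize}
Then the sequence has strong switchover.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{\texorpdfstring{The lemma for small $\beta$}{The lemma for small beta}}

\begin{claim}\label{c:linear}
For every $S\subseteq V$,
\[
\Big|\E\big(|G^\beta(S)|\big)-|S|-\beta\,e(S,V\setminus S)\Big|
\le\overline{\deg^2}(V)\,\beta^2n .
\]
\end{claim}

\begin{proof}
Let $A=|G^\beta(S)\setminus S|$, and let $B$ count the retained edges with
exactly one end in $S$. The left side is $|\E(A-B)|$. A component of $G^\beta$
with $t$ edges has at most $t+1$ nodes, and it adds to $A$ only if one of them
is a seed. So it contributes between $0$ and $t$ to each of $A$ and $B$. If
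$t\le1$, the two contributions are equal. Hence $|A-B|\le T$, where $T$ counts
the retained edges that share an endpoint with another retained edge. Summing
over ordered pairs of edges with a common endpoint gives
$\E(T)\le\beta^2\sum_v\deg(v)(\deg(v)-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:small}]
Each $u\in C$ lies in $\Sb_C$ with probability $k/r$. Given this, any fixed
neighbor of $u$ lies in $\Sb_C$ with probability at most
$\frac{k-1}{r-1}\le\frac sc\le\frac{1-c}2$. Therefore
\[
\E\big(e(\Sb_C,V\setminus\Sb_C)\big)\ge kd\,\frac{1+c}{2}.
\]
The number of edges leaving $\Sb_V$ is at most the sum of its degrees, so
\[
\E\big(e(\Sb_V,V\setminus\Sb_V)\big)\le k\big(cd+(1-c)b\big).
\]
The first bound minus the second equals $k(1-c)(d/2-b)$. Now apply
Claim~\ref{c:linear} conditionally on each of the two seed sets, and subtract.
\end{proof}

\subsection{\texorpdfstring{The lemmas for large $\beta$}{The lemmas for large beta}}

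\begin{proof}[Proof of Lemma~\ref{l:large}]
The first inequality holds because $\Sb_C\subseteq C$. For the second, fix
$G^\beta$ and let $W=G^\beta(C)$. The set $W$ is made up of at most
$\kappa_\beta$ components of $G^\beta$, since each of them contains a component
of $G^\beta[C]$.

The set $\Sb_V$ misses $h$ given nodes with probability at most $(1-s)^h$: as
long as no seed has been found among them, the next one is a seed with
probability at least $k/n$. So in a component with $h$ nodes, the expected
number of nodes not infected by $\Sb_V$ is at most
\[
h(1-s)^h\le\sum_{j=0}^{h-1}(1-s)^j\le\frac1s .
\]
Each node outside $W$ is itself a seed with probability $s$. Consequently,
\[
\E\big(|G^\beta(\Sb_V)|\;\big|\;G^\beta\big)
\ge|W|-\frac{\kappa_\beta}{s}+s\,|V\setminus W| .
\]
It remains to average over $G^\beta$. A node of $V\setminus C$ that is isolated
in $G^\beta$ lies outside $W$, so by convexity
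\[
\E\big(|V\setminus W|\big)\ge\sum_{v\notin C}(1-\beta)^{\deg(v)}
\ge(1-c)(1-\beta)^b\,n ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:count}]
Exactly $2^{\kappa_\beta}$ subsets of $C$ are unions of components of
$G^\beta[C]$. They come in complementary pairs, so at least half of them have at
most $r/2$ elements.

Every $X\subseteq C$ with $|X|\le r/2$ satisfies
$e(X,C\setminus X)\ge a(|X|-qr)$, trivially if $|X|\le qr$ and by expansion
otherwise. Such a set is therefore a union of components with probability
$(1-\beta)^{e(X,C\setminus X)}\le z^{|X|-qr}$. By Jensen's inequality and the
binomial theorem,
\[
2^{\E(\kappa_\beta)-1}\le\E\big(2^{\kappa_\beta-1}\big)
\le\sum_{X\subseteq C}z^{|X|-qr}=\big(z^{-q}(1+z)\big)^r .
\]
Since $z^{-q}\le e^{q/z}\le e^z$ and $1+z\le e^z$, the right side is at most
$e^{2zr}\le2^{3zr}$.
\end{proof}

\subsection{Strong switchover}

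To apply Lemma~\ref{l:small}, we need the center to have large average degree.
This follows by averaging over bisections, as in \cite[Claim 2]{KLMO}.

\begin{claim}\label{c:degree}
If $G[C]$ has edge-expansion $(a,q)$ with $q<1/3$, then
$\frac d2\ge a\,\frac{r-1}{r+1}$.
\end{claim}

\begin{proof}
Let $t=\lfloor r/2\rfloor\ge r/3>qr$ and $\Xb\sim\Uni(C,t)$. There are at most
$rd$ ordered pairs of adjacent nodes in $C$, so
\[
at\le\E\big(e(\Xb,C\setminus\Xb)\big)\le rd\cdot\frac tr\cdot\frac{r-t}{r-1}
\le\frac{td}{2}\cdot\frac{r+1}{r-1},
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\eps<1$, and we may assume $M\ge1$. Put $a=b_{\max}+\eps$, and define
$\beta_1,\beta_2,z\in(0,1)$, independently of $m$, by
\[
(1-\beta_1)^\eps=\frac{\eps^3}{5},\qquad
\beta_2=\frac{\eps^3}{8M},\qquad
z=(1-\beta_1)^a .
\]
As $a\ge\eps$, we have $z<1/5$. Let $m$ be large, and drop it from the notation.
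Then $zn\ge1$ and $G[C]$ has edge-expansion $(a,z^2)$. Moreover,
$d/2-b\ge\eps/2$ by Claim~\ref{c:degree}, because $b\le a-\eps$ and
$r\ge\eps n\to\infty$.

Since $s(1-c)\ge\eps^2$, Lemma~\ref{l:small} gives
\[
-\Delta(\beta_2)\ge\frac{\eps^3}{2}\beta_2n-2M\beta_2^2n
=\frac{\eps^3\beta_2}{4}\,n .
\]
Lemma~\ref{l:count} gives $\E(\kappa_{\beta_1})\le1+3zr\le4zn$, so by
Lemma~\ref{l:large},
\[
\Delta(\beta_1)\ge\eps^2(1-\beta_1)^{a-\eps}\,n-\frac{4zn}{\eps}
=\frac{5zn}{\eps}-\frac{4zn}{\eps}=\frac z\eps\,n .
\]
Thus strong switchover holds with $\delta=\min\{\eps^3\beta_2/4,\ z/\eps\}$.
\end{proof}

\section{Concluding remarks}

We have proved the strong switchover theorem of \cite{KLMO} by counting
components, with no information about their sizes. The argument gives a little
more than was stated. At the rate $\beta_1$, a uniform sample of $k$ seeds
infects at least $\delta n$ more nodes in expectation than the entire central
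region does, although the latter has more than $2k$ nodes. The large $\beta$
conclusion therefore holds for every way of placing seeds in the center.

The second moment was used only to bound $\E(T)$ in Claim~\ref{c:linear}.
Counting separately all retained edges at nodes of degree above $D$, we also
have
\[
\E(T)\le D^2\beta^2n+\beta\sum_{v:\ \deg(v)>D}\deg(v).
\]
So it is enough that, for some fixed $D\ge1$, the last sum is at most
$\eps^3n/16$; the proof then goes through with $\beta_2=\eps^3/(16D^2)$. In
particular, uniform integrability of the degrees can replace the bound on their
second moment.

Our proof does not address the question, raised in \cite{KLMO}, of strong
switchover with $o(n)$ seeds. The gain in Lemma~\ref{l:large} comes only from
the seeds that fall outside $G^\beta(C)$, and so it never exceeds $k$. A linear
gain from fewer seeds would have to come from the outbreaks that these seeds
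start in the periphery.

\end{document}
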